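\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\Mr}{\operatorname{MR}}

\begin{document}

\title{Bad fields and the Lefschetz principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every bad field of characteristic zero satisfies a sentence which, for almost all primes $p$, holds in no bad field of characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

We give an unconditional obstruction to transferring bad fields from characteristic $0$ to characteristic $p$. Every bad field of characteristic $0$, however it was obtained, satisfies a single sentence which fails in all bad fields of characteristic $p$, for every prime $p$ outside a set of density zero.

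By a \emph{bad field} we mean a pair $(K,T)$ of finite Morley rank, where $K$ is a field and $T$ is an infinite subgroup of $K^*$ different from $K^*$. Such pairs are an obstacle in the analysis of simple groups of finite Morley rank. In characteristic $0$ they exist: Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW} obtained the first examples by collapsing Poizat's green field \cite{Poi01}. Caycedo and Hils \cite{CH} then showed that any divisible group of roots of unity can be the torsion of $T$.

Positive characteristic is the main open case. Wagner \cite{Wag03} excluded bad fields of characteristic $p$ provided that $(p^n-1)/(p-1)$ is prime for infinitely many $n$. This hypothesis is not known for any $p$.

A sentence true in the complex field holds in every algebraically closed field of large characteristic. One may ask whether bad fields obey a similar principle, or at least whether the collapse could be carried out uniformly in the characteristic. Theorem \ref{T:main} says that they do not. It makes no stability assumption in characteristic $p$: the subgroup only has to be mapped onto itself by Frobenius.

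The basic idea, to determine the order of $T\cap\F_q$ up to a constant factor from the ranks of $T$ and $K$, goes back to Wagner \cite{Wag03}. It is closely related to the Larsen--Pink inequality in the form given by Hrushovski and Wagner \cite{HW}. Lemmas \ref{L:integers} and \ref{L:code} are in the spirit of Wagner's work on elimination of imaginaries \cite{Wag01}. Our contribution is to derive the estimate from one sentence of the theory in characteristic $0$, with a constant independent of $p$. We can then vary the prime instead of the exponent, and replace the hypothesis on Mersenne primes by a theorem of Ford \cite{Ford}. For stable fields that are not separably closed, a statement of the same shape appears in \cite[Theorem 5.1]{CFTY}.

The result falls short of the natural goal. We do not prove that there is no bad field of characteristic $p$, for any $p$. Remark \ref{R:limit} says what is missing.

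The paper is arranged as follows. Section \ref{S:maps} produces two definable maps with bounded fibres in any bad field of characteristic $0$. Section \ref{S:frames} studies such maps in characteristic $p$. The main results are in Section \ref{S:main}.

\section{Definable maps with bounded fibres}\label{S:maps}

Let $\Lan$ be the language of rings together with a unary predicate for the subgroup. In this section $(K,T)$ is an $\omega$-saturated bad field of characteristic $0$, regarded as an $\Lan$-structure. Any further structure may be discarded, since a reduct still has finite Morley rank. Put $m=\Mr(K)$ and $t=\Mr(T)$.

The following is standard; see \cite[Chapters 2 and 3]{Poi87}.

\begin{fact}\label{F:basic}
\begin{enumerate}
\item Morley rank is definable and additive, also in the imaginary sorts.
\item The groups $K^N$ and $K^*$ are connected.
\item Every definable additive subgroup of $K^N$ is a $K$-subspace.
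\end{enumerate}
\end{fact}

In particular $0<t<m$ and $\Mr(K^*/T)=m-t$. A definable subset of $K^N$ is \emph{generic} if it has rank $Nm$. By (2), its complement then has smaller rank.

\begin{lemma}\label{L:integers}
Every generic subset of $K^N$, definable with parameters, meets $\Z^N$.
\end{lemma}

\begin{proof}
Among the definable sets containing $\Z^N$, choose $W$ of least Morley rank, and then of least degree. It is enough to show that $\Mr(W)=Nm$. The set
\[
H=\{a\in K^N\mid \Mr(W\mathbin{\triangle}(W+a))<\Mr(W)\}
\]
is a definable subgroup. For $a\in\Z^N$, the set $W\cap(W+a)$ contains $\Z^N$, so it has the same rank and degree as $W$. Hence $\Z^N\subseteq H$, and $H=K^N$ by Fact \ref{F:basic}(3).

Work over the parameters of $W$. Take $a$ generic in $K^N$ and $w$ generic in $W$ over $a$. Then $w+a\in W$, so
\[
Nm=\Mr(a/w)=\Mr(w+a/w)\leq\Mr(W).\qedhere
\]
\end{proof}

We identify linear maps $K^n\to K^k$ with points of $K^{kn}$.

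\begin{lemma}\label{L:generic}
Let $k\geq1$, let $Y\subseteq K^n$ be definable with $\Mr(Y)\leq km$, and let $y\in Y$. Then the linear maps $A:K^n\to K^k$ for which $\{y'\in Y\mid Ay'=Ay\}$ is finite form a generic definable set.
\end{lemma}

\begin{proof}
The set is definable by Fact \ref{F:basic}(1). Consider
\[
B=\{(A,y')\mid y'\in Y\setminus\{y\},\ A(y'-y)=0\}.
\]
For fixed $y'\neq y$, the maps vanishing on $y'-y$ form a vector space of dimension $k(n-1)$. Thus $\Mr(B)\leq km+k(n-1)m=knm$. By additivity, the set of those $A$ above which $B$ has an infinite fibre has rank less than $knm$.
\end{proof}

\begin{lemma}\label{L:projection}
Let $k\geq1$ and let $Y\subseteq K^n$ be $\emptyset$-definable with $\Mr(Y)\leq km$. Then there is a $\emptyset$-definable map $Y\to K^k$ with fibres of bounded finite size.
\end{lemma}

\begin{proof}
For $A\in\Z^{kn}$ and $l\geq1$, let $Y_{A,l}$ be the set of those $y\in Y$ for which $\{y'\in Y\mid Ay'=Ay\}$ has at most $l$ elements. These sets are $\emptyset$-definable, and they cover $Y$ by Lemmas \ref{L:integers} and \ref{L:generic}. By saturation, finitely many of them, say $Y_{A_1,l_1},\dots,Y_{A_r,l_r}$, already cover $Y$.

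Send $y$ to $A_iy$, where $i$ is least with $y\in Y_{A_i,l_i}$. Every fibre of this map has at most $l_1+\dots+l_r$ elements.
\end{proof}

To apply this to a power of $K^*/T$, we need to code cosets by tuples from $K$. This follows from \cite{Wag01}, but we include a direct argument which visibly uses no parameters.

\begin{lemma}\label{L:code}
There is a $\emptyset$-definable injection of $(K^*/T)^m$ into some $K^n$.
\end{lemma}

\begin{proof}
Let $Z\subseteq K^m$ be a coset of $T^m$, so that $\Mr(Z)=tm$. Work over a parameter for $Z$. Let $z$ be generic in $Z$, and let $A:K^m\to K^t$ be a linear map generic over $z$. By Lemma \ref{L:generic}, $z$ is algebraic over $(A,Az)$. Hence $\Mr(Az/A)=\Mr(z/A)=tm$, and $(A,Az)$ is a generic point of $K^{tm}\times K^t$. The definable set
\[
\{(A,c)\mid Z\cap A^{-1}(c)\text{ is finite and non-empty}\}
\]
is therefore generic. By Lemma \ref{L:integers}, it has a point with integer coordinates.

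By saturation, there are integer points $(A_1,c_1),\dots,(A_r,c_r)$ and integers $l_1,\dots,l_r\geq1$ such that every coset $Z$ satisfies $|Z\cap A_i^{-1}(c_i)|=l_i$ for some $i$. For the least such $i$, attach to $Z$ the polynomial
\[
\prod_{z\in Z\cap A_i^{-1}(c_i)}(X_0+z_1X_1+\dots+z_mX_m).
\]
Its degree is bounded, and its coefficients are $\emptyset$-definable functions of $Z$. By unique factorisation it determines a non-empty subset of $Z$, and hence the coset $Z$.
\end{proof}

\begin{definition}\label{D:frame}
Let $L$ be a field and $S$ a subgroup of $L^*$. Let $0<t<m$ and $C\geq1$ be integers. An \emph{$(m,t,C)$-frame} on $(L,S)$ is a pair of maps
\[
f:S^m\longrightarrow L^{t},\qquad g:(L^*/S)^m\longrightarrow L^{m-t},
\]
both $\emptyset$-definable in $\Lan$, whose fibres have at most $C$ elements.
\end{definition}

\begin{prop}\label{P:frame}
The bad field $(K,T)$ has an $(m,t,C)$-frame for some $C$.
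\end{prop}

\begin{proof}
To obtain $f$, apply Lemma \ref{L:projection} to $T^m$, which has rank $tm$. To obtain $g$, apply it to the image of the injection from Lemma \ref{L:code}, which has rank $(m-t)m$.
\end{proof}

\section{Frames in positive characteristic}\label{S:frames}

\begin{definition}
A \emph{perfect pair} of characteristic $p$ is a pair $(L,S)$, where $L$ is a perfect field of characteristic $p$ and $S$ is a subgroup of $L^*$ with $\{s^p\mid s\in S\}=S$. Equivalently, Frobenius is an automorphism of the $\Lan$-structure $(L,S)$.
\end{definition}

Every bad field $(L,S)$ of characteristic $p$ is a perfect pair. Indeed, $L$ is algebraically closed by Macintyre's theorem. Moreover, the $p$-th powers in $S$ form a definable subgroup of the same rank and degree as $S$, so they exhaust $S$. Other examples are a finite field with any multiplicative subgroup, and an algebraically closed field with any divisible one.

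\begin{lemma}\label{L:count}
Let $(L,S)$ be a perfect pair of characteristic $p$ with an $(m,t,C)$-frame, and put $\beta=\min(t,m-t)/m$. Then $p-1$ has a divisor $d$ with
\[
\frac{p^{\beta}}{2C}\leq d\leq Cp^{\beta}.
\]
\end{lemma}

\begin{proof}
Let $a$ be the order of $S\cap\F_p^*$ and $b$ its index in $\F_p^*$, so that $ab=p-1$. The maps $f$ and $g$ are $\emptyset$-definable, so they commute with Frobenius.

Hence $f$ sends $(S\cap\F_p^*)^m$ into $\F_p^{\,t}$. Likewise $g$ sends the $b^m$ cosets of $S^m$ which meet $(\F_p^*)^m$ into $\F_p^{\,m-t}$. We obtain
\[
a^m\leq Cp^{t},\qquad b^m\leq Cp^{m-t}.
\]
Thus $a\leq Cp^{t/m}$ and $b\leq Cp^{1-t/m}$. Since $ab\geq p/2$, we also have $a\geq p^{t/m}/(2C)$ and $b\geq p^{1-t/m}/(2C)$. Take $d=a$ if $2t\leq m$, and $d=b$ otherwise.
\end{proof}

Few primes have a divisor of $p-1$ in so short a range. Put
\[
\delta=1-\frac{1+\log\log2}{\log2}=0.086\ldots
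\]
The next statement combines Corollary 2 and Theorem 6 of \cite{Ford}.

\begin{fact}\label{F:Ford}
Let $c\geq2$. For $y$ sufficiently large and $y\leq\sqrt{x}$, the number of primes $p\leq x$ such that $p-1$ has a divisor in $(y,cy]$ is
\[
O_c\left(\frac{x}{(\log x)(\log y)^{\delta}(\log\log y)^{3/2}}\right).
\]
\end{fact}

\begin{prop}\label{P:few}
Fix $m$, $t$ and $C$. The number of primes $p\leq x$ for which some perfect pair of characteristic $p$ has an $(m,t,C)$-frame is $O(x/(\log x)^{1+\delta})$.
\end{prop}

\begin{proof}
Let $p$ be such a prime with $x/2<p\leq x$. The divisor $d$ from Lemma \ref{L:count} satisfies $x^{\beta}/(4C)<d\leq Cx^{\beta}$. As $0<\beta\leq1/2$, Fact \ref{F:Ford} applies for large $x$, with $y=x^{\beta}/(4C)$ and $c=4C^2$. It gives $O(x/(\log x)^{1+\delta})$ such primes in $(x/2,x]$.

Now sum over the intervals $(2^{-j-1}x,2^{-j}x]$ with $2^{-j}x\geq\sqrt{x}$. At most $\sqrt{x}$ primes remain.
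\end{proof}

\section{Main results}\label{S:main}

Densities below are taken relative to the set of all primes.

\begin{theorem}\label{T:main}
Let $(K,T)$ be a bad field of characteristic $0$. There is an $\Lan$-sentence $\sigma$, true in $(K,T)$, such that the number of primes $p\leq x$ for which $\sigma$ holds in some perfect pair of characteristic $p$ is
\[
O\left(\frac{x}{(\log x)^{1+\delta}}\right).
\]
In particular, for all $p$ outside a set of density zero, $\sigma$ fails in every bad field of characteristic $p$.
\end{theorem}

\begin{proof}
We may pass to an $\omega$-saturated elementary extension. Take an $(m,t,C)$-frame $(f,g)$ as in Proposition \ref{P:frame}. Choose parameter-free formulas defining $f$ and the lift of $g$ to $(K^*)^m$. Let $\sigma$ say the following:
\begin{enumerate}[(i)]
\item the first formula defines a map $T^m\to K^t$ whose fibres have at most $C$ elements;
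\item the second formula defines a map $(K^*)^m\to K^{m-t}$ which is constant on the cosets of $T^m$, and each of its fibres meets at most $C$ cosets.
\end{enumerate}
A perfect pair satisfying $\sigma$ has an $(m,t,C)$-frame, so Proposition \ref{P:few} gives the bound. The last assertion follows from the prime number theorem, since bad fields of characteristic $p$ are perfect pairs.
\end{proof}

The theorem applies in particular to the fields of \cite{BHMW} and \cite{CH}. The theories built there depend on a collapsing function $\mu$ and on the prescribed torsion. By compactness we get the following.

\begin{corollary}
For each choice of $\mu$ and of the green torsion, and each axiomatisation of the resulting theory, there are finitely many axioms which, for almost all $p$, hold simultaneously in no perfect pair of characteristic $p$.
\end{corollary}

There is also a formulation which mentions no particular bad field.

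\begin{corollary}
Let $P$ be a set of primes of positive upper density. For $p\in P$, let $(L_p,S_p)$ be a perfect pair of characteristic $p$. Let $\mathcal{U}$ be an ultrafilter on $P$ with no member of density zero. Then $\prod_{\mathcal{U}}(L_p,S_p)$ is not a bad field.
\end{corollary}

\begin{proof}
The ultrafilter is non-principal, so the ultraproduct has characteristic $0$. Suppose that it is a bad field, and let $\sigma$ be given by Theorem \ref{T:main}. By \L o\'s's theorem, the set $\{p\in P\mid(L_p,S_p)\models\sigma\}$ belongs to $\mathcal{U}$. But this set has density zero.
\end{proof}

Such ultrafilters exist, because the subsets of $P$ of density zero form a proper ideal.

\begin{remark}\label{R:limit}
The uniformity of $C$ is essential. In a single bad field of characteristic $p$, the constant might be larger than $p$, and then Lemma \ref{L:count} says nothing. The same count over $\F_{p^n}$ shows that a perfect pair with an $(m,t,C)$-frame gives, for every $n$, a divisor of $p^n-1$ within a factor $2C$ of $p^{nt/m}$. To exclude a given $p$ by this method, one would need arbitrarily large gaps in the divisors of $p^n-1$ at the prescribed place, as $n$ varies. Mersenne primes would provide them. We know of no unconditional substitute for Fact \ref{F:Ford} along the powers of a fixed prime.
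\end{remark}

\end{document}
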